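\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SSE}{\sim_{\mathrm{SSE}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\sE}{\mathsf E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\per}{per}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}[theoremintro]{Corollary}

\begin{document}
\title[Graded classification over arbitrary rings]{Graded classification of Leavitt path algebras over arbitrary rings in terms of strong shift equivalence and Brauer classes}
\author{Claude}
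\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilich and Dor-On proved that, over a field, the Leavitt path algebras of two finite essential matrices are graded Morita equivalent exactly when the matrices are strong shift equivalent. We remove the hypothesis on the coefficients. For connected essential matrices $A,B$ and arbitrary nonzero unital rings $R,S$, we show that $L_R(A)$ and $L_S(B)$ are graded Morita equivalent if and only if $A$ and $B$ are strong shift equivalent and $S$ is Morita equivalent to a twist of $R$ by a class in a certain subgroup of the Brauer group of its center. The same holds for derived equivalence. The subgroup is trivial when the nonconstant coefficients of $\det(I-tA)$ are coprime. For the Leavitt algebra $L(1,n)$, over a field with a primitive $n$-th root of unity, it is exactly the $n$-torsion subgroup.
\end{abstract}

\maketitle

\section{Introduction}

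A finite square matrix $A$ over $\ZZ_{\geq0}$ determines a directed graph $G_A$, with vertex set $V_A$ and $A_{vw}$ edges from $v$ to $w$. We call $A$ \emph{essential} if none of its rows or columns vanishes, and \emph{connected} if $G_A$ is connected as an undirected graph. The Leavitt path algebra of $G_A$ \cite{AAP,AMP} is defined over the integers, so any unital ring $R$ can serve as coefficients (see for instance \cite{ABC}). We write
\[
 L_R(A)=R\otimes_\ZZ L_\ZZ(G_A),
\]
with $R$ in degree zero and the edges in degree one.

Strong shift equivalence, written $A\SSE B$, is the equivalence relation generated by $XY\sim YX$ for rectangular matrices $X,Y$ over $\ZZ_{\geq 0}$. By Williams \cite{Wi}, it describes conjugacy of shifts of finite type. Kim and Roush \cite{KR} showed that it is strictly finer than shift equivalence, even for primitive matrices. Hazrat \cite{Ha1,Ha2} conjectured that graded $K$-theory, which records only shift equivalence, classifies Leavitt path algebras over a field. Bilich and Dor-On \cite{BD} disproved this by showing that, for essential $A,B$ and a field $k$, the algebras $L_k(A)$ and $L_k(B)$ are graded Morita equivalent if and only if $A\SSE B$.

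Their proof counts composition factors of modules over finite-dimensional subalgebras. It extends by base change to linear equivalences over a commutative ring. For a general ring there is nothing to count: the ring may have no finite-dimensional representations, and all its nonzero finitely generated projective modules may be isomorphic. Moreover, an equivalence need not respect the coefficients. Since tensoring with a suitable algebra is a standard way to make $C^*$-algebras classifiable by $K$-theory, one may ask whether some coefficient ring erases the difference between the two shift relations.

We show that no ring does, and we determine how much of the coefficient ring is remembered. For graded algebras over a commutative ring $Z$, write $\sim_Z$ for $Z$-linear graded Morita equivalence, and put
\[
 \Br_A(Z)=\{[D]\in\Br(Z): L_D(A)\sim_Z L_Z(A)\}.
\]
Here $\Br(Z)$ is the Brauer group of Azumaya $Z$-algebras.

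\begin{theoremintro}\label{main}
Let $A$ and $B$ be connected essential matrices, let $R$ and $S$ be nonzero unital rings, and let $Z$ be the center of $R$. Then $L_R(A)$ and $L_S(B)$ are graded Morita equivalent (respectively, graded derived equivalent) if and only if
\begin{enumerate}
\item $A\SSE B$, and
\item $S$ is Morita equivalent (respectively, derived equivalent) to $R\otimes_ZD$ for an Azumaya $Z$-algebra $D$ with $[D]\in\Br_A(Z)$.
\end{enumerate}
\end{theoremintro}

In particular, the Kim--Roush counterexample to Hazrat's conjecture survives every change of coefficients, even one that differs on the two sides. Condition (1) is in fact necessary when the coefficients are arbitrary nonzero additive categories (Theorem~\ref{descent}). For a single ring we obtain the following statement, which contains the theorem of \cite{BD}.

\begin{corollaryintro}\label{single}
Let $A,B$ be essential and let $R$ be a nonzero unital ring. Suppose that $A$ and $B$ are connected, or that $R$ has finitely many central idempotents. Then graded Morita equivalence and graded derived equivalence of $L_R(A)$ and $L_R(B)$ are each equivalent to $A\SSE B$.
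\end{corollaryintro}

Some assumption of this kind is needed, since $L_R(A)\cong L_R(A\oplus A)$ whenever $R\cong R\times R$.

The twist in Theorem~\ref{main} does occur. Let $\nu(A)$ be the largest integer $n\geq1$ such that $A$ is nilpotent modulo $n$ and $n$ divides $\tr(A^m)$ for all $m\geq1$. The integers with these properties are bounded and closed under least common multiples, so they are the divisors of $\nu(A)$.

\begin{theoremintro}\label{brauer}
Let $A$ be essential.
\begin{enumerate}
\item For every commutative ring $Z$, the set $\Br_A(Z)$ is a subgroup of $\Br(Z)$, and each of its elements is annihilated by a power of $\nu(A)$.
\item For every perfect field $k$, the group $\Br_A(k)$ is annihilated by $\nu(A)$.
\item For every field $k$, the group $\Br_A(k)$ contains each class whose index divides all entries of $A$.
\end{enumerate}
\end{theoremintro}

This makes the classification explicit in two cases. Write $L_R(1,n)$ for the algebra of the $1\times1$ matrix $[n]$.

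\begin{corollaryintro}\label{explicit}
Let $R,S$ be nonzero unital rings.
\begin{enumerate}
\item Let $A,B$ be connected and essential, and suppose that the nonconstant coefficients of $\det(I-tA)$ have greatest common divisor $1$. Then $L_R(A)$ and $L_S(B)$ are graded Morita equivalent if and only if $A\SSE B$ and $R,S$ are Morita equivalent.
\item Suppose that the center of $R$ is a field $k$ whose characteristic does not divide $n$, and that either $n$ is squarefree or $k$ contains a primitive $n$-th root of unity. Then $L_R(1,n)$ and $L_S(1,m)$ are graded Morita equivalent if and only if $m=n$ and $S$ is Morita equivalent to $R\otimes_kD$ for a central simple $k$-algebra $D$ with $n[D]=0$.
\end{enumerate}
Both statements remain true with ``derived'' in place of ``Morita''.
\end{corollaryintro}

For example, the quaternionic algebra $L_{\mathbb H}(1,n)$ is graded Morita equivalent to $L_{\mathbb R}(1,n)$ precisely when $n$ is even. Theorem~\ref{chain} characterizes $\Br_A(Z)$ in general by strong shift equivalence of bimodules, but we do not obtain a closed formula for it. The hypothesis in Corollary~\ref{explicit}(2) is used only to know that the $n$-torsion of $\Br(k)$ is generated by classes of index dividing $n$. Whether this holds for all fields is listed as an open problem in \cite[Section~3]{ABGV}.

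The proof of Theorem~\ref{main} starts from elements $x,y\in L_R(A)$ of degrees $1,-1$ with $c=ycx$ for every $c\in R$. The map $c\mapsto ycx$ lowers the level in the path filtration of $L_S(B)$, down to a fixed stage. So the whole of $R$, however large, lies in that stage. We can then take centralizers of $R$ and specialize its center to a field. This produces matrix algebras, although $R$ itself need not map to any.

The field case rests on the chain of subalgebras discovered in \cite{BD}. We repeat that argument with bimodules in place of multiplicity matrices, because Theorem~\ref{brauer} needs the extra information. Maps like $c\mapsto ycx$ were used by Conti and Szyma\'nski \cite{CS} to study automorphisms of Cuntz algebras. Azumaya algebras also arise as invariants of one-dimensional quantum cellular automata in the work of Ji and Yang \cite{JY}, which we do not use.

Section~\ref{s2} sets up Leavitt path algebras with coefficients in a category. Section~\ref{s3} treats bimodules, Section~\ref{s4} proves Theorem~\ref{main} and Corollary~\ref{single}, and Section~\ref{s5} proves Theorem~\ref{brauer} and Corollary~\ref{explicit}.

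\medskip
\textbf{AI disclosure statement.} This paper was written by an AI system.

\section{Preliminaries}\label{s2}

Rings are unital and modules are right modules unless stated otherwise. Two graded rings are \emph{graded Morita equivalent} if there is an equivalence of their categories of graded modules which commutes with the degree shift up to natural isomorphism. They are \emph{graded derived equivalent} if there is such a triangle equivalence of the derived categories of graded modules.

A \emph{graded category} has $\ZZ$-graded morphism groups and bilinear composition which adds degrees. A \emph{graded equivalence} is a degree-preserving functor, additive on morphisms, with a quasi-inverse of the same kind. Two objects are \emph{similar} if the identity of each is a finite sum of composites of homogeneous morphisms through the other. We use the same word in ungraded additive categories. The morphisms between similar objects form a graded Morita context with surjective pairings, so their endomorphism rings are graded Morita equivalent. Conversely, every graded Morita equivalence comes from such a context \cite[Chapter~2]{Ha3}. Contexts can be tensored with a coefficient algebra.

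Let $A$ be essential. The ring $L=L_\ZZ(G_A)$ is generated by orthogonal idempotents $v\in V_A$ and by elements $e,e^*$ for the edges $e$, subject to
\[
 s(e)e=e=er(e),\quad r(e)e^*=e^*=e^*s(e),\quad e^*f=\delta_{e,f}r(e),\quad v=\sum_{s(e)=v}ee^*.
\]
Let $L^{m,n}$ be the span of the monomials $\alpha\beta^*$, where $\alpha,\beta$ are paths of lengths $m,n$ with the same range. Put $Q_n=L^{n,n}$. These monomials form a basis of $L^{m,n}$: multiplication by $\alpha^*$ and $\beta$ extracts a coefficient, and vertices are nonzero in $L_{\mathbb Q}(G_A)$. Thus $Q_n$ is a product of matrix rings over $\ZZ$, one for each vertex, and $L^{l,m}L^{m,n}\subseteq L^{l,n}$.

The identity $\alpha\beta^*=\sum_{s(e)=r(\alpha)}\alpha e(\beta e)^*$ writes the basis elements of $L^{m,n}$ as sums over disjoint nonempty sets of basis elements of $L^{m+1,n+1}$. Each homogeneous component of $L$ is the union of such a sequence. Hence every $wLv$ is a free abelian group and has $wL^{m,n}v$ as a direct summand.

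Choose an edge $\epsilon_v$ ending at each vertex $v$, and set
\[
 x=\sum_v\epsilon_v\in L^{1,0},\qquad y=\sum_v\epsilon_v^*\in L^{0,1}.
\]
Then $yx=1$. Since also $\sum_eee^*=1$, every $L_R(A)$ is strongly graded.

Let $\cA$ be an additive category. We define a graded category $\cL_\cA(A)$ whose objects are the families $P=(P_v)_{v\in V_A}$ of objects of $\cA$, together with their formal degree shifts. Its morphisms are
\[
 \Hom(P,P')=\bigoplus_{v,w}\cA(P_v,P'_w)\otimes_\ZZ wLv,
\]
composed factorwise and graded by $L$. The constant family $\underline a$ at an object $a$ has endomorphism ring $L_{\End(a)}(A)$.

Write $\Hom^{m,n}$ and $\End^{m,n}$ for the subgroups in which $L$ is replaced by $L^{m,n}$. Define a family $P^m$ by
\[
 P^m_w=\bigoplus_{|\alpha|=m,\ r(\alpha)=w}P_{s(\alpha)},\qquad\text{so that}\qquad P^{m+1}_w=\bigoplus_{r(e)=w}P^m_{s(e)}.
\]
Reading the coefficient of $\alpha\beta^*$ as a matrix entry gives identifications
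\begin{equation}\label{blocks}
 \Hom^{m,n}(P,P')=\bigoplus_w\cA\big(P^n_w,(P')^m_w\big),
\end{equation}
which are compatible with composition. The identity maps of the $P^l_w$ therefore define a homogeneous isomorphism $P^l\to P$. It identifies $\End^{m,n}(P^l)$ with $\End^{m+l,n+l}(P)$. We refer to the replacement of $P$ by $P^l$ as \emph{refining} $P$.

\begin{lem}\label{contract}
Let $P$ be a family in $\cL_\cA(A)$.
\begin{enumerate}
\item $\End^{m,m}(P)$ is a direct summand of $\End(P)$ as an $\End^{m,m}(P)$-bimodule.
\item Let $x'\in\End^{n+1,n}(P)$ and $y'\in\End^{n,n+1}(P)$. Every $c\in\End(P)$ of degree zero with $c=y'cx'$ lies in $\End^{n,n}(P)$.
\item If $A$ is connected, the central elements of degree zero in $L_R(A)$ are the central elements of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), refine so that $m=0$ and apply projections $wLv\to wL^{0,0}v$ to the second tensor factor. For (2), suppose $c\in\End^{m+1,m+1}(P)$ with $m\geq n$. Then
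\[
 c=y'cx'\in\End^{m,m+1}(P)\End^{m+1,m+1}(P)\End^{m+1,m}(P)\subseteq\End^{m,m}(P),
\]
and we conclude by descending induction. For (3), a central $c$ satisfies $c=ycx$, so $c=\sum_vc_vv$ by (2). Commuting with $R$ makes each $c_v$ central, and commuting with an edge $e$ gives $c_{s(e)}=c_{r(e)}$.
\end{proof}

Let $\proj R$ be the category of finitely generated projective $R$-modules, and let $\per R$ be the homotopy category of bounded complexes over $\proj R$. Graded modules, and complexes of them, form graded categories with morphism groups $\bigoplus_j\Hom(X,X'(j))$.

\begin{lem}\label{model}
The assignment $P\mapsto\bigoplus_vP_v\otimes_\ZZ vL$ is a graded equivalence from $\cL_{\proj R}(A)$ to the finitely generated graded projective $L_R(A)$-modules. It is also a graded equivalence from $\cL_{\per R}(A)$ to the homotopy category of bounded complexes of such modules.
\end{lem}

\begin{proof}
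The complex of graded homomorphisms from $P_v\otimes vL$ to $P'_w\otimes wL$ is $\Hom_R^\bullet(P_v,P'_w)\otimes wLv$. As $wLv$ is free, the functor is fully faithful.

Since $L_R(A)$ is strongly graded, Dade's theorem \cite[Chapter~1]{Ha3} shows that a bounded complex of finitely generated graded projectives is induced from one over $\bigcup_nR\otimes Q_n$. That complex is described by finitely many matrices, so it is induced from some $R\otimes Q_n$. Choose a path $\alpha_v$ of length $n$ ending at each $v$. By Morita equivalence, the complex over $R\otimes Q_n$ has the form $\bigoplus_vP_v\otimes\alpha_v\alpha_v^*Q_n$. Finally, $\alpha_v\alpha_v^*L\cong vL(-n)$. The same argument applies to a single module.
\end{proof}

We also use some standard facts about a commutative ring $Z$; see \cite{KO,GS}. A \emph{geometric point} of $Z$ is a homomorphism to an algebraically closed field $k$. A $Z$-algebra $D$ which is finitely generated and projective as a module is Azumaya if and only if $D\otimes_Zk$ is a nonzero matrix algebra at every geometric point. An idempotent $f$ of such an algebra is full if it is nonzero at every geometric point, because the finitely generated module $D/DfD$ then has zero fibers. If an Azumaya algebra has constant rank $d^2$, then $d$ annihilates its Brauer class.

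\section{Strong shift equivalence for bimodules}\label{s3}

Fix a commutative ring $Z$, acting centrally on all bimodules. A \emph{system} is a pair $(K,E)$, where $K$ is a $Z$-algebra and $E$ is a $K$-bimodule which is finitely generated and projective on the right. Two systems $(K,E)$ and $(K',E')$ are \emph{elementarily equivalent} if there are bimodules ${}_KU_{K'}$ and ${}_{K'}U'_K$, finitely generated and projective on the right, with
\[
 E\cong U\otimes_{K'}U',\qquad E'\cong U'\otimes_KU.
\]
\emph{Strong shift equivalence} of systems is the equivalence relation that this generates. For a $Z$-algebra $R$, put $\sE_R(A)=(R\otimes Q_0,R\otimes L^{1,0})$. Thus $R\otimes Q_0=R^{V_A}$, and the $(v,w)$ corner of the bimodule is $R^{A_{vw}}$. This description makes sense for any square matrix over $\ZZ_{\geq0}$, and matrix factorizations give elementary equivalences.

The next lemma is an algebraic version of a theorem of Muhly, Pask and Tomforde \cite{MPT}. For matrices over a field it is in \cite{Ha2}. Its proof uses the description of Leavitt rings by stabilization, for which see Chen and Wang \cite{CW}.

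\begin{lem}\label{easy}
If $A,B$ are essential and $\sE_R(A)$, $\sE_S(B)$ are strong shift equivalent, then $L_R(A)\sim_ZL_S(B)$. In particular, $A\SSE B$ implies $L_R(A)\sim_ZL_R(B)$.
\end{lem}

\begin{proof}
Given a system $(K,E)$, make the finitely generated projective $K$-modules into a graded category $\mathcal C(K,E)$. Its morphisms of degree $j$ from $M$ to $M'$ are
\[
 \varinjlim_m\Hom_K\big(M\otimes E^{\otimes m},M'\otimes E^{\otimes(m+j)}\big),
\]
with transition maps $f\mapsto f\otimes1_E$. For $\sE_R(A)$ and $M=M'=K$, the $m$-th term is $R\otimes L^{m+j,m}$ and the transition maps are the inclusions. So the endomorphism algebra of $K$ is $L_R(A)$.

The identity map of $M\otimes E$ represents an isomorphism $M\otimes E\to M$ of degree one, which is natural in $M$. An elementary equivalence gives graded functors $-\otimes U$ and $-\otimes U'$ between $\mathcal C(K,E)$ and $\mathcal C(K',E')$. Their composites are $-\otimes E$ and $-\otimes E'$, so both functors are fully faithful. Hence $\End(K)\cong\End(U)$.

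In $\mathcal C(K',E')$, the object $U$ is a summand of a finite sum of copies of $K'$. Also $K'\cong E'\cong U'\otimes_KU$ is a summand of a finite sum of copies of $U$. Thus $U$ and $K'$ are similar, and $\End(K)\sim_Z\End(K')$.
\end{proof}

Over a field, call a system $(K,E)$ \emph{semisimple} if $K$ is finite-dimensional and semisimple.

\begin{lem}\label{ss}
Let $Z=k$ be a perfect field. If two semisimple systems are joined by elementary equivalences through finite-dimensional systems, then they are so joined through semisimple systems.
\end{lem}

\begin{proof}
For each algebra $K$ in the chain, choose a Wedderburn complement $\overline K\subseteq K$ to the radical, and identify it with the quotient by the radical. For a bimodule ${}_KU_{K'}$, let $\overline U$ be $U\otimes_{K'}\overline{K'}$, regarded as a $\overline K$-$\overline{K'}$-bimodule. It suffices to show that
\[
 \overline{U\otimes_{K'}U'}\cong\overline U\otimes_{\overline{K'}}\overline{U'}.
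\]
Put $Y=U'\otimes_K\overline K$, and let $J$ be the radical of $K'$. Since $U$ is flat over $K'$, the left side $U\otimes_{K'}Y$ has a finite filtration with quotients $\overline U\otimes_{\overline{K'}}(J^iY/J^{i+1}Y)$. As $k$ is perfect, all bimodules over finite-dimensional semisimple $k$-algebras are semisimple. So this filtration splits, and $\bigoplus_iJ^iY/J^{i+1}Y\cong\overline{U'}$.
\end{proof}

The following is the argument of \cite[Section~3]{BD} in bimodule form.

\begin{thm}\label{chain}
Let $A,B$ be essential and let $D$ be an Azumaya $Z$-algebra. Then $L_Z(A)\sim_ZL_D(B)$ if and only if $\sE_Z(A)$ and $\sE_D(B)$ are strong shift equivalent. If $Z$ is a perfect field, all intermediate systems can be taken semisimple. If $Z$ is an algebraically closed field, these conditions imply $A\SSE B$.
\end{thm}

\begin{proof}
One direction is Lemma~\ref{easy}. Conversely, Lemma~\ref{model} lets us identify $L_Z(A)$ with $\End(P)$ for a family $P$ in $\cL_{\proj D}(B)$ which is similar to $\underline D$. Since $\End(P)$ is strongly graded, the identity of $\underline D$ is a sum of composites of degree-zero morphisms through $P$. These morphisms lie in $\Hom^{l,l}$ for all large $l$, so by \eqref{blocks} each $P^l_w$ is a generator of $\proj D$.

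Let $E$ and $E^*$ be the $Z$-spans of the edges and the ghost edges of $G_A$. After refining, we may assume that each $P_w$ is a generator and that
\begin{equation}\label{normal}
 Z\otimes Q_0\subseteq C:=\End^{0,0}(P),\qquad E\subseteq H:=\End^{1,0}(P),\qquad E^*\subseteq\End^{0,1}(P).
\end{equation}
Here the rings $Q_i$ are those of $G_A$. The algebra $C=\prod_w\End_D(P_w)$ is a finitely generated $Z$-module, so $C\subseteq Z\otimes Q_N$ for some $N\geq 1$.

Put $K_i=C\cap(Z\otimes Q_i)$ and $E_i=EK_i$. We have $E^*CE\subseteq C$ and $E^*Q_{i+1}E\subseteq Z\otimes Q_i$, so $E^*K_{i+1}E\subseteq K_i$. Since $1\in EE^*$, it follows that $K_{i+1}E\subseteq EK_i$. Thus $E_i$ is a $K_{i+1}$-$K_i$-bimodule. As a right module it is $\bigoplus_eeK_i\cong\bigoplus_er(e)K_i$. Hence it is finitely generated and projective, and multiplication gives $E_i\otimes_{K_i}K_{i+1}\cong E_{i+1}$. Taking $U=K_{i+1}$ and $U'=E_i$, we see that $(K_i,E_i)$ and $(K_{i+1},E_{i+1})$ are elementarily equivalent.

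The first of these systems is $\sE_Z(A)$. The $N$-th is $(C,H)$, because $EC\subseteq H\subseteq EE^*H\subseteq EC$. Finally, $P_w$ is similar to $D$ for every $w$. So the bimodules $\Hom^{0,0}(\underline D,P)$ and $\Hom^{1,0}(P,\underline D)$ give, by composition, an elementary equivalence between $(C,H)$ and
\[
 \big(\End^{0,0}(\underline D),\End^{1,0}(\underline D)\big)=\sE_D(B).
\]

Over a perfect field all these systems are finite-dimensional, and Lemma~\ref{ss} applies. Over an algebraically closed field, record each bimodule between semisimple algebras by its matrix of multiplicities of simple bimodules. Tensor products become matrix products, and the two end systems give $A$ and $B$.
\end{proof}

\section{Graded equivalences over arbitrary coefficients}\label{s4}

Call a subset of $\Hom(P,P')$ \emph{bounded} if it is contained in a finite sum of the groups $\Hom^{m,n}(P,P')$. Finite sets are bounded, as are sums and composites of two bounded sets. In particular, refining does not change which sets are bounded.

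\begin{lem}\label{bounded}
A graded equivalence $\Phi:\cL_\cA(A)\to\cL_\cB(B)$ preserves and reflects bounded sets.
\end{lem}

\begin{proof}
Let $a$ be an object of $\cA$, and regard $R=\End(a)$ as a subring of $\End(\underline a)=L_R(A)$. Every $c\in R$ satisfies $c=ycx$. Lemma~\ref{contract}(2), applied to $\Phi(x)$ and $\Phi(y)$, shows that $\Phi(R)$ is bounded.

Any bounded set lies in a finite sum of sets $\cA(P_v,P'_w)\otimes\ell$ with $\ell\in wLv$. Take $a=P_v\oplus P'_w$, with inclusion $\iota:P_v\to a$ and projection $\pi:a\to P'_w$. Then
\[
 \cA(P_v,P'_w)\otimes\ell=(\pi\otimes\ell)\,R\,(\iota\otimes v),
\]
and the image of this set is bounded. So $\Phi$ preserves bounded sets. The same applies to a quasi-inverse, so $\Phi$ also reflects them.
\end{proof}

\begin{thm}\label{descent}
Let $A,B$ be connected essential matrices, let $\cA,\cB$ be additive categories, and let $\Phi:\cL_\cA(A)\to\cL_\cB(B)$ be a graded equivalence. Let $a$ be a nonzero object of $\cA$, put $R=\End(a)$, and let $Z$ be the center of $R$. Then $A\SSE B$. Moreover, there are an object $b$ of $\cB$ and an Azumaya $Z$-algebra $D$ such that $\Phi(\underline a)$ is similar to $\underline b$ and
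\[
 \End(b)\cong R\otimes_ZD,\qquad L_Z(A)\sim_ZL_D(B).
\]
\end{thm}

\begin{proof}
\emph{Step 1: passing to centralizers.} Up to a degree shift, $\Phi(\underline a)$ is a family $P=(P_w)_{w\in V_B}$. Identify $L_R(A)$ with $\End(P)$, and let $x,y,Q_N$ refer to $G_A$. By Lemma~\ref{bounded} we may refine $P$ so that
\[
 R\subseteq\End^{0,0}(P),\qquad x\in\End^{1,0}(P),\qquad y\in\End^{0,1}(P).
\]
These conditions persist under further refinement.

Let $\cB^R$ be the $Z$-linear additive category whose objects are objects of $\cB$ with a unital action of $R$, and whose morphisms commute with the actions. Each $P_w$ is now an object of $\cB^R$. The ring $R$ acts only on the first tensor factors in
\[
 L_R(A)=\bigoplus_{v,w}\cB(P_v,P_w)\otimes wL_\ZZ(G_B)v,
\]
and the second factors are free abelian groups. Taking centralizers of $R$ therefore gives an equality of graded $Z$-algebras
\begin{equation}\label{central}
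 L_Z(A)=\End(P)\quad\text{computed in }\cL_{\cB^R}(B).
\end{equation}
This algebra contains $x$ and $y$. From $yx=1$, equation \eqref{blocks} and the definition of $P^{m+1}$, we obtain in $\cB^R$ that
\begin{equation}\label{retract}
 P^m_v\text{ is a retract of }P^{m+1}_w\text{ if }v=w\text{ or if there is an edge from }v\text{ to }w.
\end{equation}

By Lemma~\ref{contract}(1), the ring $\prod_w\End_\cB(P^m_w)$ is an $R$-bimodule summand of $L_R(A)$. By Lemma~\ref{bounded} it lies in some $R\otimes Q_N$. So each $\End_\cB(P^m_w)$ is a summand of a finite direct sum of copies of the bimodule $R$. For any such summand $M$, the centralizer $M^R$ is a finitely generated projective $Z$-module and $R\otimes_ZM^R\to M$ is bijective. Indeed, both statements hold for $M=R$ and pass to finite sums and summands (compare Hirata \cite{Hi}). Hence $D_{m,w}:=\End_{\cB^R}(P^m_w)$ is finitely generated and projective over $Z$, and
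\begin{equation}\label{factor}
 \End_\cB(P^m_w)\cong R\otimes_ZD_{m,w}.
\end{equation}

\emph{Step 2: the fibers.} Fix a geometric point $Z\to k$; one exists because $Z\neq0$. Let $\cB_k$ be obtained from $\cB^R$ by applying $-\otimes_Zk$ to morphism groups and then splitting idempotents. In this step we work in $\cB_k$. By \eqref{central}, $\End(P)=L_k(A)$ in $\cL_{\cB_k}(B)$, and
\[
 \End^{m,m}(P)=\prod_wD_{m,w}\otimes_Zk
\]
is finite-dimensional.

Any element $c$ of this algebra lies in some semisimple algebra $k\otimes Q_N$, so $c=cc'c$ for some $c'\in L_k(A)$. Applying the bimodule projection of Lemma~\ref{contract}(1), we may take $c'\in\End^{m,m}(P)$. Thus $\End^{m,m}(P)$ is von Neumann regular, and hence semisimple. Consequently each $P^m_w$ is a finite direct sum of objects with endomorphism ring $k$. Two such retracts of the same $P^m_w$ are either isomorphic or have no nonzero morphisms between them.

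Decompose $P=\bigoplus_\sigma P[\sigma]$, where $\sigma$ runs over finitely many pairwise nonisomorphic objects with endomorphism ring $k$, and $P[\sigma]$ is a nonzero family of sums of copies of $\sigma$. By \eqref{retract}, both $P[\sigma]^n_w$ and $P[\sigma']^m_w$ are retracts of $P_w^{\max(m,n)}$. So \eqref{blocks} gives $\Hom(P[\sigma],P[\sigma'])=0$ for $\sigma\neq\sigma'$. The projections onto the $P[\sigma]$ are therefore central idempotents of degree zero in $L_k(A)$. By Lemma~\ref{contract}(3), exactly one $\sigma$ occurs. We may thus regard $P$ as a family of finite-dimensional vector spaces.

Put $W_m=\{w:P^m_w\neq0\}$. Then $W_{m+1}$ is the set of ranges of edges starting in $W_m$, and $W_m\subseteq W_{m+1}$ by \eqref{retract}. So $W_m$ is a fixed nonempty set $W$ for all $m\geq|V_B|$. Every edge starting in $W$ ends in $W$, and the principal submatrix $B_W$ is essential. For such $m$, the family $P^m$ can be regarded as an object of $\cL_{\proj k}(B_W)$, with the same endomorphism ring by \eqref{blocks}. There it is similar to $\underline k$. Thus $L_k(A)\sim_kL_k(B_W)$, and Theorem~\ref{chain} gives $A\SSE B_W$. In particular,
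\[
 \tr(A^j)=\tr(B_W^j)\leq\tr(B^j)\qquad(j\geq1).
\]
The argument so far, applied to a quasi-inverse of $\Phi$ and a nonzero object of $\cB$, gives $\tr(B^j)\leq\tr(A^j)$. Hence every cycle of $G_B$ lies in $W$. Since $G_B$ has no sources, every vertex can be reached from a cycle. So $W=V_B$ and $A\SSE B$.

\emph{Step 3: the Azumaya algebra.} Replace $P$ by $P^{|V_B|}$. Step~2 shows that every $D_{m,w}\otimes_Zk$ is then a nonzero matrix algebra, at every geometric point. So every $D_{m,w}$ is Azumaya.

Suppose that $P_v$ is a retract of $P^1_w$ in $\cB^R$. The corresponding idempotent of $D_{1,w}$ is nonzero at every geometric point, so it is full. Hence $P_v$ and $P^1_w$ are similar in $\cB^R$. By \eqref{retract}, an edge from $v$ to $w$ therefore makes both $P_v$ and $P_w$ similar to $P^1_w$. Since $B$ is connected, all the $P_w$ are similar.

Fix $w$, and put $b=P_w$ and $D=D_{0,w}$. Then $P$ is similar to $\underline b$ in $\cL_{\cB^R}(B)$, and hence also in $\cL_\cB(B)$. In the first category their endomorphism algebras are $L_Z(A)$ and $L_D(B)$, so $L_Z(A)\sim_ZL_D(B)$. Equation \eqref{factor} gives $\End_\cB(b)\cong R\otimes_ZD$.
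\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A graded Morita equivalence preserves finitely generated graded projective modules. A graded derived equivalence preserves compact objects, which are the bounded complexes of such modules up to isomorphism. By Lemma~\ref{model} we can apply Theorem~\ref{descent} with $a=R$ and $\cB=\proj S$, respectively $\cB=\per S$. This gives $A\SSE B$, an object $b$, and an algebra $D$. By Lemma~\ref{easy},
\[
 L_Z(A)\sim_ZL_D(B)\sim_ZL_D(A),
\]
so $[D]\in\Br_A(Z)$.

Put $L=L_\ZZ(G_B)$. The object $b\otimes L$ is similar to the image of the free module $L_R(A)$. So every nonzero object receives a nonzero morphism from some shift of $b\otimes L$. In the derived case, $b\otimes L$ also has no self-extensions of nonzero cohomological degree. For any $S$-module or complex $M$, the graded group of morphisms from $b\otimes L$ to $M\otimes L$ is $\Hom(b,M)\otimes L$. Hence $b$ has the same properties over $S$. That is, $b$ is a projective generator, respectively a tilting complex. By Morita's theorem, respectively Rickard's \cite{Ri}, the ring $S$ is Morita, respectively derived, equivalent to $\End(b)\cong R\otimes_ZD$.

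Conversely, assume (1) and (2), and put $S'=R\otimes_ZD$. Tensoring a context for $L_Z(A)\sim_ZL_D(A)$ with $R$ and using Lemma~\ref{easy} gives $L_R(A)\sim_ZL_{S'}(B)$. A Morita context between $S'$ and $S$ can be tensored with $L$, which settles the Morita case.

In the derived case, $S'=\End(b)$ for a tilting complex $b$ over $S$. The dg ring $\Gamma=\tau_{\leq0}\End_S^\bullet(b)$ acts on $b$ and maps quasi-isomorphically to $S'$. Consider the derived tensor products over $\Gamma\otimes L$ with $b\otimes L$ and with $S'\otimes L$. Both functors commute with the degree shift and with direct sums. Both send the shifts of the free module fully faithfully to a set of compact generators. So both are equivalences \cite{Ke}, and $L_{S'}(B)$ and $L_S(B)$ are graded derived equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{single}]
The connected case is Theorem~\ref{main}, where $D=Z$ is always allowed. Otherwise, write $R=\prod_{l=1}^nR_l$ with each $R_l$ indecomposable. Let $A_i$ and $B_j$ be the connected components of $A$ and $B$. By Lemma~\ref{contract}(3), the factors of $L_R(A)=\prod_{l,i}L_{R_l}(A_i)$ are indecomposable as graded rings, and likewise for $B$.

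Central idempotents of degree zero correspond to shift-invariant product decompositions of the graded module category, and also of its derived category. So an equivalence of either kind matches the factors bijectively. By Theorem~\ref{main}, each strong shift equivalence class occurs equally often among $n$ copies of the $A_i$ and among $n$ copies of the $B_j$. Dividing by $n$ and taking direct sums gives $A\SSE B$. The converse is Lemma~\ref{easy}.
\end{proof}

\section{Coefficient rings do not always cancel}\label{s5}

If $L_D(A)\sim_ZL_Z(A)$, then $L_{D\otimes D'}(A)\sim_ZL_{D'}(A)$ for every $Z$-algebra $D'$. Taking $[D']\in\Br_A(Z)$, or $D'=D^{\mathrm{op}}$, shows that $\Br_A(Z)$ is a subgroup. Base change of contexts shows that it is functorial in $Z$. The next three propositions prove the remaining assertions of Theorem~\ref{brauer}.

\begin{prp}
If $[D]\in\Br_A(Z)$, then there is $N\geq1$ such that every entry of $A^N$ annihilates $[D]$. Hence a power of $\nu(A)$ annihilates $[D]$.
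\end{prp}

\begin{proof}
Choose $P$, $C$ and $N$ as in \eqref{normal}, with $B=A$. The vertices $v$ of $G_A$ are idempotents in $C$, and
\[
 vCv=\prod_w\End_D(vP_w).
\]
Decomposing $Z$ as a finite product and treating one factor at a time, we may assume that each $\End_D(vP_w)$ has constant rank $d_{vw}^2$. This algebra is either zero or Azumaya of class $[D]$, so $d_{vw}[D]=0$.

Since $C\subseteq Z\otimes Q_N$, the span of the paths of length $N$ from $v$ to $v'$ is a unital left $vCv$-module. It is free of rank $(A^N)_{vv'}$ over $Z$. At a geometric point it becomes a module over $\prod_wM_{d_{vw}}(k)$. So $(A^N)_{vv'}$ is an integer combination of the $d_{vw}$, and it annihilates $[D]$.

As $A^N\neq0$, the class $[D]$ has finite order. If a prime $p$ divides this order, then $A$ is nilpotent modulo $p$. Then $p$ divides every $\tr(A^m)$, and so $p$ divides $\nu(A)$.
\end{proof}

The sharper bound comes from a trace with values in the Brauer group. Let $k$ be perfect, and let $K=\prod_iK_i$ be a finite-dimensional semisimple $k$-algebra, where $K_i$ is simple with center $F_i$. For a finite-dimensional $K$-bimodule $E$, the quotient $E/[K,E]$ is a module over $\prod_iF_i$. Let $h_i$ be the dimension over $F_i$ of its $i$-th component, and define
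\[
 \beta(K,E)=\sum_ih_i\,\cores_{F_i/k}[K_i]\in\Br(k).
\]
Recall that corestriction is transitive, and that restriction to a finite separable extension followed by corestriction is multiplication by the degree \cite{GS}.

\begin{prp}
Let $k$ be perfect. For finite-dimensional bimodules ${}_KU_{K'}$ and ${}_{K'}U'_K$ over finite-dimensional semisimple $k$-algebras, we have
\[
 \beta(K,U\otimes_{K'}U')=\beta(K',U'\otimes_KU).
\]
Consequently, $\nu(A)$ annihilates $\Br_A(k)$.
\end{prp}

\begin{proof}
Regard $U$ as a right module and $U'$ as a left module over the semisimple algebra $\Gamma=K^{\mathrm{op}}\otimes_kK'$. Both commutator quotients are identified with $H=U\otimes_\Gamma U'$, compatibly with the actions of the centers. By additivity we may assume that $U$ and $U'$ are simple. We may also assume that they belong to the same simple factor $\Sigma$ of $\Gamma$, since otherwise $H=0$.

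This factor has the form
\[
 \Sigma=(K_i\otimes_{F_i}F)^{\mathrm{op}}\otimes_F(K'_j\otimes_{F'_j}F),
\]
where $F$ is a field factor of $F_i\otimes_kF'_j$. As an $F$-vector space, $H$ is the division algebra underlying $\Sigma$. So $h=\dim_FH$ is the square of the index of $\Sigma$, and $h[\Sigma]=0$. Now
\[
 \beta(K,U\otimes U')=h\,[F:F_i]\cores_{F_i/k}[K_i]=\cores_{F/k}\big(h[K_i\otimes_{F_i}F]\big),
\]
and similarly $\beta(K',U'\otimes U)=\cores_{F/k}\big(h[K'_j\otimes_{F'_j}F]\big)$. The difference is $\cores_{F/k}(h[\Sigma])=0$.

For an elementary equivalence $E\cong U\otimes U'$, $E'\cong U'\otimes U$, apply this identity to $U$ and $U'\otimes E^{\otimes(m-1)}$. It shows that $\beta(K,E^{\otimes m})$ is invariant under strong shift equivalence through semisimple systems. Its value on $\sE_D(A)$ is $\tr(A^m)[D]$, because $D/[D,D]$ is one-dimensional. Its value on $\sE_k(A)$ is $0$.

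By Theorem~\ref{chain}, the order of any $[D]\in\Br_A(k)$ therefore divides every $\tr(A^m)$. By the previous proposition, $A$ is nilpotent modulo this order. So the order divides $\nu(A)$.
\end{proof}

\begin{prp}
Let $k$ be a field and let $D$ be a central division $k$-algebra of degree $d$. If $d$ divides all entries of $A$, then $[D]\in\Br_A(k)$.
\end{prp}

\begin{proof}
Choose a separable maximal subfield $F\subseteq D$. Since $D\otimes_kD^{\mathrm{op}}\cong\End_k(D)$, the product of fields $F\otimes_kF$ acts faithfully on $D$. Both have dimension $d^2$, so $D\cong F\otimes_kF$ as $F$-bimodules. Moreover, $D\otimes_FD$ has dimension $d^3$, so $D\otimes_FD\cong D^d$ as $D$-bimodules.

Take $U=U'=F$, and then $U=U'=D$. These choices give elementary equivalences
\[
 (k,k^d)\ \sim\ (F,F\otimes_kF)\cong(F,D)\ \sim\ (D,D^d).
\]
Write $A=dA'$ and $\sE_k(A')=(K,E)$. Tensor the algebras and the bimodules $U$ with $K$ over $k$, and tensor the bimodules $U'$ with $E$. We obtain elementary equivalences from $(K,E^d)=\sE_k(A)$ to $(D\otimes K,D^d\otimes E)=\sE_D(A)$. Lemma~\ref{easy} completes the proof.
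\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
For (1), the matrix $A$ is nilpotent modulo a prime $p$ exactly when $\det(I-tA)\equiv1\pmod p$. So the hypothesis says that $\nu(A)=1$. By Theorem~\ref{brauer}(1), the group $\Br_A(Z)$ is then trivial, and Theorem~\ref{main} applies.

For (2), traces show that $[n]\SSE[m]$ only if $n=m$. By Theorem~\ref{main}, it remains to prove that $\Br_{[n]}(k)$ is the $n$-torsion subgroup of $\Br(k)$. Note that $\nu([n])=n$.

Let $[D]\in\Br_{[n]}(k)$. By Theorem~\ref{brauer}(2), the class $n[D]$ vanishes over the perfect closure of $k$. In characteristic zero this means $n[D]=0$. In characteristic $p$ it means that a power of $p$ annihilates $n[D]$. A power of $n$ does too, by Theorem~\ref{brauer}(1). Since $p\nmid n$, again $n[D]=0$.

For the reverse inclusion we use two theorems. If $k$ contains a primitive $n$-th root of unity, the $n$-torsion of $\Br(k)$ is generated by cyclic algebras of degree $n$, by Merkurjev and Suslin \cite{MS}. For any prime $\ell$, the $\ell$-torsion of $\Br(k)$ is generated by algebras of degree $\ell$, by Merkurjev \cite{Me}; see \cite[Section~3]{ABGV} for both statements. Under either hypothesis, the $n$-torsion is thus generated by classes of index dividing $n$. These lie in $\Br_{[n]}(k)$ by Theorem~\ref{brauer}(3).
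\end{proof}

\end{document}
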